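\documentclass[a4paper,reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sG}{\mathbb G}
\newcommand{\sH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\abs}{\mathrel{\triangleleft}}

\title[The consolation of a smooth digraph]{The consolation of a smooth digraph:\\
a short proof of the hardness criterion for infinite directed graph-colouring problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brunar, Kozik, Nagy, and Pinsker showed that a smooth digraph of algebraic
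length~$1$, expanded by the unions of pairs of orbits of an oligomorphic group of
automorphisms, pp-constructs every finite structure, provided that no orbit
contains an edge. We give a short, elementary proof of this theorem. We find two
sets of vertices on which the polymorphisms act as Boolean operations. If all of
these operations are projections, we obtain hardness. Otherwise, we spread a
single non-trivial operation through the digraph and use it to shrink a subgraph
that was chosen to be minimal. The only result we quote is the standard
description of pp-constructions by polymorphisms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dichotomies for finite and infinite digraphs}
Hell and Ne\v{s}et\v{r}il~\cite{HN} proved that the colouring problem of a finite
loopless non-bipartite graph is NP-complete. Barto, Kozik, and Niven~\cite{BKN}
extended this to finite loopless smooth digraphs of algebraic length~$1$. In both
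cases the hardness has a structural reason: the graph pp-constructs EVERYTHING,
that is, every finite structure.

For an infinite graph with an oligomorphic group of automorphisms, one expects an
edge inside an orbit to play the part of a loop. This was confirmed for
undirected graphs in~\cite{BP,BBKMP}. For directed graphs, the first such result
is due to Brunar, Kozik, Nagy, and Pinsker. It takes place in a conservative
setting, the finite counterpart of which was classified by
Bulatov~\cite{Bulatov}.

\begin{theorem}[{\cite[Theorem 1.3]{BKNP}}]\label{thm:main}
Let $\sG=(G;\to)$ be a smooth digraph of algebraic length~$1$, and let
$\Omega\leq\Aut(\sG)$ be oligomorphic. If $\sG/\Omega$ has no loop, then the
$2$-conservative expansion of $\sG$ with respect to $\Omega$ pp-constructs
EVERYTHING.
\end{theorem}

\subsection{Two classes \& our contribution}
To our knowledge, the proof in~\cite{BKNP} is the only one so far. It passes to a
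model-complete core and replaces a component of $\sG$ by a finite quotient $J$.
Polymorphisms need not act on $J$, so the theory of finite algebras does not
apply. Instead, a long case analysis produces central relations, totally
symmetric relations, and four successive kinds of disjunctions, following and
extending~\cite{BBKMP}.

We keep the quotient $J$, but need neither the core nor any of these relations.
Our starting point is that polymorphisms do act on one well-chosen pair of
vertices of $J$. Unless they act as projections, one vertex of the pair
\emph{outvotes} the other. We prove that the outvoting relation is then strongly
connected (Proposition~\ref{prop:strong}). This gives, in a few lines, a
substitute for the Absorption Theorem of Barto and Kozik~\cite{BK}
(Proposition~\ref{prop:full}), after which the argument for finite digraphs goes
through.

\subsection{Borrowed ideas}
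Everything except Theorem~\ref{thm:BOP} is proved below, but several ingredients
are not new. From~\cite{BKNP} we take the equivalence $\alpha$ that defines $J$
and the idea of shrinking only to blocks of the group, which are called
reductionistic sets there. Lemma~\ref{lem:extend} and
Proposition~\ref{prop:adjacent} are versions of the two lemmata
of~\cite[Section~4.2]{BKNP}. Letting one walk lag behind another by means of a
shortest cycle is also their idea; Lemma~\ref{lem:overtake} reduces their case
analysis to two short cases. Walks that avoid each other come from Hell and
Rafiey~\cite{HR}. Absorption, its basic properties, and the reductions in
Sections~\ref{sec:noabs} and~\ref{sec:last} come from the proof of the finite
theorem in~\cite{BK}; the second reduction is used in~\cite{BKNP} as well.
Outvoting resembles the hypothesis of Ol\v{s}\'ak's local loop
lemma~\cite{Olsak}.

\subsection{A guide to the paper}
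Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:avoid} is about walks
in a finite digraph. In Section~\ref{sec:finite} we construct $J$ and see what
polymorphisms do to it. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structures and groups}
As usual in this area, structures are at most countable.\footnote{This is no
restriction. For uncountable $\sG$, apply the theorem to a countable elementary
substructure of the expansion of $\sG$ by all orbits of tuples. By compactness,
the resulting pp-constructions of finite structures also work in the original
structure.} A permutation group is \emph{oligomorphic} if it has finitely many
orbits on $k$-tuples for each $k$, and a structure is
\emph{$\omega$-categorical} if its automorphism group is oligomorphic. For
$\Omega\leq\Aut(\sG)$, the digraph $\sG/\Omega$ has the orbits of $\Omega$ on $G$
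as vertices, with $O\to P$ if some edge leads from $O$ to $P$. The
\emph{$2$-conservative expansion} of $\sG$ has a unary relation $O\cup P$ for any
two orbits $O,P$, possibly equal.

A \emph{polymorphism} of $\sA$ is a homomorphism $\sA^n\to\sA$, and $\Pol(\sA)$
is the set of all polymorphisms. We say that $\sA$ \emph{pp-constructs} $\sB$ if
$\sB$ is homomorphically equivalent to a structure on a finite power of the
domain of $\sA$ whose relations are primitively positively definable in $\sA$. We
access this notion only through the following result.

\begin{theorem}[{\cite[Theorem 1.8]{BOP}}]\label{thm:BOP}
Let $\sA$ be $\omega$-categorical and let $\sB$ be finite. Suppose that a map
$\xi\colon\Pol(\sA)\to\Pol(\sB)$ preserves arities and commutes with permuting,
identifying, and adding variables. Suppose also that there is a finite set $F$
such that, for $n$-ary $t$, the operation $\xi(t)$ depends only on the
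restriction of $t$ to $F^n$. Then $\sA$ pp-constructs $\sB$.
\end{theorem}

\subsection{Digraphs and walks}
A \emph{path} is a finite word $p$ in the letters $\to$ and $\leftarrow$. Its
\emph{algebraic length} is the number of letters $\to$ minus the number of
letters $\leftarrow$. A \emph{walk along $p$} is a sequence of vertices whose
consecutive members are joined by edges in the directions that $p$ prescribes.
For paths and walks, $+$ denotes concatenation and $-$ denotes traversal in the
opposite direction, and $mp$ is the concatenation of $m$ copies of $p$. For a set
$Y$ of vertices, $Y+p$ is the set of ends of the walks along $p$ that start in
$Y$. A walk is \emph{directed} if it uses only $\to$, and a \emph{cycle} is a
closed directed walk of positive length. Reachability and strong components refer
to directed walks, while connectedness refers to arbitrary walks.

A non-empty digraph is \emph{smooth} if every vertex has an in-neighbour and an
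out-neighbour. It has \emph{algebraic length~$1$} if it has a closed walk of
algebraic length~$1$. It is \emph{linked} if any two vertices are joined by a
walk of algebraic length~$0$. A connected digraph of algebraic length~$1$ is
linked, since we may include its closed walk as often as needed, in either
direction. The \emph{smooth part} of a set $Y$ consists of the vertices on
bi-infinite directed walks inside $Y$. We use two simple facts.
\begin{itemize}
\item[(F1)] In a smooth digraph there is a closed walk at any vertex along any
path of algebraic length~$0$. (Move up and down a bi-infinite directed walk.)
\item[(F2)] In a finite smooth linked digraph, every vertex $v$ has a path $p$
such that $v+p$ contains all vertices. (Concatenate paths of algebraic length~$0$
leading from $v$ to the individual vertices, and use (F1).)
\end{itemize}
An \emph{extension} of a walk is obtained by repeatedly replacing a vertex $u$ by
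a detour $u\to v\leftarrow u$ or $u\leftarrow v\to u$. A \emph{null walk} is an
extension of a walk of length~$0$.

\section{Avoiding Walks}\label{sec:avoid}

In this section, $\sH$ is any finite smooth digraph without loops.

\begin{definition}
Let $\pi=(x_0,\dots,x_m)$ and $\rho=(y_0,\dots,y_m)$ be walks along the same
path. Then $\pi$ \emph{avoids} $\rho$ if for no $i<m$ is there an edge between
$x_i$ and $y_{i+1}$ in the direction of the step from $x_i$ to $x_{i+1}$.
\end{definition}

Avoidance is preserved under concatenation, and under reversing all edges of
$\sH$. If $\pi$ avoids $\rho$, then $-\rho$ avoids $-\pi$. As there are no loops,
\begin{equation}\label{eq:back}
u\to v\to w\quad\text{implies that}\quad v\leftarrow u\ \text{ avoids }\ w\leftarrow v .
\end{equation}
Thus an edge can be moved backwards so that its tail avoids its head. To move it
forwards, we let the tail overtake the head for a while.

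\begin{lemma}\label{lem:overtake}
For every edge $u\to v$ there are bi-infinite directed walks $(x_i)$ and $(y_i)$
such that $(x_i)$ traverses $u\to v$ and
\begin{enumerate}
\item $x_i\not\to y_{i+1}$ for all $i$;
\item $y_i=x_{i+1}$ whenever $|i|$ is large;
\item for some $i$, the vertex $x_i$ is reachable from $v$, and $u$ is reachable
from $y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a shortest cycle in each strong component that has a cycle. Extend $u\to v$
to a bi-infinite directed walk $(w_i)$ that winds around the fixed cycle of a
strong component $S$ for $i\ll0$, and around the fixed cycle of a strong
component $S'$ for $i\gg0$. Let $g,g'\geq2$ be the lengths of these cycles.

If $S=S'$, set $x_i:=w_i$ and $y_i:=w_{i+1-g}$. Items (2) and (3) are clear. An
edge from $x_i=w_i$ to $y_{i+1}=w_{i+2-g}$ would close a cycle of length $g-1$ in
$S$, so (1) holds.

If $S\neq S'$, let $r$ be the last index with $w_r\in S$, and let $s>r$ be the
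first index with $w_s\in S'$. Every large multiple of $g$ is the length of a
cycle through $w_r$: take a cycle through $w_r$ that meets the fixed one, repeat
it $g$ times, and add laps of the fixed one. The same holds for $g'$ and $w_s$.
So for a large multiple $N>s-r$ of $gg'$, there are cycles of length $N-g$
through $w_r$ and of length $N-g'$ through $w_s$. Obtain $(y_i)$ from $(w_i)$ by
inserting the former and $(x_i)$ by inserting the latter, indexed so that
\[
x_i=\begin{cases} w_i & \text{if } i\leq s,\\ w_{i-N+g'} & \text{if } i\geq s+N-g',\end{cases}
\qquad
y_i=\begin{cases} w_{i+1-g} & \text{if } i\leq r+g-1,\\ w_{i+1-N} & \text{if } i\geq r+N-1.\end{cases}
\]
Item (2) follows from periodicity. We have $y_i\in S$ for $i\leq s$ and
$x_i\in S'$ for $i\geq s$, so (3) holds with $i=s$. For (1), suppose that
$x_i\to y_{i+1}$. If $i<s$, then $y_{i+1}\in S$, which forces $x_i\in S$ and
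hence $i\leq r$. The edge is then $w_i\to w_{i+2-g}$, and it closes a cycle of
length $g-1$ in $S$. If $i\geq s$, then $x_i\in S'$, which forces $y_{i+1}\in S'$
and hence $i\geq s+N-2$. The edge is then $w_{i-N+g'}\to w_{i+2-N}$, and it
closes a cycle of length $g'-1$ in $S'$. Both are impossible.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $u\to u'$ and $v\to v'$ be edges, and let $\pi$ be a walk from $u$ to $v$.
Then some extension of $\pi$ avoids some walk from $u'$ to $v'$.
\end{lemma}

\begin{proof}
We move a pair of vertices, starting from $(u,u')$, so that the first coordinate
avoids the second. After each step of $\pi$, the pair will again be an edge.
Backward steps of $\pi$ are provided by~\eqref{eq:back}.

For a forward step, take the walks of Lemma~\ref{lem:overtake}, indexed so that
the step is $x_0\to x_1$, and let $m$ be large. From any edge with tail $x_0$, we
move by~\eqref{eq:back} to $(x_{-m},x_{-m+1})=(x_{-m},y_{-m})$, then by (1) to
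$(x_m,y_m)=(x_m,x_{m+1})$, and then by~\eqref{eq:back} to $(x_1,x_2)$. The first
coordinate has traversed an extension of $x_0\to x_1$.

One more backward step would lead to $(x_0,x_1)$, the first coordinate having
traversed a null walk. So, once $\pi$ is completed, we can also move from any
edge with tail $v$ to $(v,v')$.
\end{proof}

\section{Polymorphisms on a Finite Quotient}\label{sec:finite}

From now on, $\sG$ and $\Omega$ are as in Theorem~\ref{thm:main}, the digraph
$\sG/\Omega$ has no loop, and $\sA$ is the $2$-conservative expansion. We call
the orbits of $\Omega$ on $G$ \emph{colours}. Since $\Omega$ is transitive on
each colour, every walk in $\sG/\Omega$ has a \emph{lift} to $\sG$ starting at
any vertex of its first colour. If two vertices are joined by a lift of a walk,
they are also joined by a lift of each of its extensions.

An $n$-ary polymorphism of $\sA$, applied coordinatewise, turns $n$ walks along a
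path into a walk along that path. If all arguments have colour $O$ or $P$, then
so does the value.

\subsection{Constructing the quotient}
Write $a\mathrel\alpha b$ if $a$ and $b$ are joined by a lift of a null walk of
$\sG/\Omega$. This is an $\Omega$-invariant equivalence relation, and each of its
classes has a single colour. Fix a connected component $C$ of $\sG$ of algebraic
length~$1$, and let $\Gamma\leq\Omega$ be its setwise stabiliser. Let
$J:=C/\alpha$ be the quotient digraph, whose vertices we call \emph{classes}. It
is smooth, linked, and loopless. The group $\Gamma$ acts on it by automorphisms,
transitively on the classes of each colour.

\begin{lemma}\label{lem:alpha}
The following hold.
\begin{enumerate}
\item $J$ is finite.
\item A walk in $\sG/\Omega$ has a unique lift to $J$ starting at any given class
of its first colour. A walk in $J$ has a lift to $\sG$ starting at any given
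element of its first class.
\item For each colour $O$ there is a null walk $\nu_O$ whose lifts join any two
$\alpha$-related elements of $O$.
\item For each $t\in\Pol(\sA)$ there is $\sigma\in\Omega$ such that
$\sigma\circ t$ preserves every class in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a\in C$.

(1) Let $b\in C$, and let $\sigma\in\Omega$ fix $a$. A walk from $a$ to $b$ and
its image under $\sigma$ lift the same walk $\pi$. As $-\pi+\pi$ is null,
$b\mathrel\alpha\sigma b$. Since the stabiliser of $a$ has finitely many orbits,
$J$ is finite.

(2) Let $O\to P$, and let $A$ be a class of colour $O$. Every element of $A$ has
an out-neighbour in $P$. Any two such out-neighbours are joined by a lift of a
walk that consists of $P\leftarrow O$, a null walk, and $O\to P$. This walk is
null, so they all lie in one class. The same holds for in-neighbours.

(3) The set $\alpha\cap O^2$ is a union of finitely many orbits of pairs. Choose
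a witnessing null walk for each of them. The concatenation of these walks is an
extension of each one.

(4) Choose $\sigma$ with $\sigma t(a,\dots,a)=a$. Let $A$ be a class of colour
$O$, and let $z\in A^n$. By (3), there is a single walk $\pi$ with lifts from $a$
to each $z_j$: follow a walk into $A$ by $\nu_O$. Applying $\sigma t$ gives a
lift of $\pi$ from $a$ to $\sigma t(z)$, and this lift ends in $A$ by (2).
\end{proof}

By reversing walks, we may also prescribe the end of a lift in (2). In
particular, a closed walk in $\sG/\Omega$ permutes the finitely many classes of
its first colour. Hence
\begin{equation}\label{eq:repeat}
\text{if a closed walk in $\sG/\Omega$ is repeated suitably often, all its lifts to $J$ are closed.}
\end{equation}

\subsection{Absorption}
Let $\cC$ be the set of polymorphisms of $\sA$ that preserve every class in $J$.
It contains the projections and is closed under composition and under conjugation
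by $\Gamma$. We identify a set of classes with its union, and with the subgraph
of $J$ that it induces.

\begin{definition}
A \emph{subalgebra} is a non-empty set of classes preserved by all $t\in\cC$. For
subalgebras $Z\subseteq Y$, we say that $Z$ \emph{absorbs} $Y$, and write
$Z\abs Y$, if some $t\in\cC$ maps into $Z$ every tuple over $Y$ that has at most
one entry outside $Z$. We call $Y$ \emph{absorption-free} if $Z\abs Y$ implies
$Z=Y$.
\end{definition}

Single classes and non-empty intersections of subalgebras are subalgebras. So is
$J$: by (F2), every tuple over $C$ is joined along one path to a tuple over a
single class, so its image under $t\in\cC$ is joined to that class.

\begin{lemma}\label{lem:abs}
Let $X$ be a smooth subalgebra, let $Y,Z\subseteq X$ be subalgebras, and take all
walks inside $X$.
\begin{enumerate}
\item If $Z\abs Y\abs X$, then $Z\abs X$. If $Z\abs X$ and $Z$ meets $Y$, then
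$Z\cap Y\abs Y$.
\item For every path $p$, the set $Y+p$ is a subalgebra. If $Z\abs Y$, then
$Z+p\abs Y+p$.
\item The smooth part of $Y$, if non-empty, is a subalgebra. It absorbs $X$ if
$Y$ does.
\item If $X$ is linked and $Y\abs X$ is smooth, then $Y$ is linked.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s$ witnesses $Z\abs Y$ and $t$ witnesses $Y\abs X$, then
$s(t(\dots),\dots,t(\dots))$, with all variables distinct, witnesses $Z\abs X$.
For the second statement, keep the same witness.

(2) Given $z_1,\dots,z_n\in Y+p$, choose walks in $\sG$ along $p$ from $Y$ to
each $z_j$, starting in $Z$ where possible, and apply the operation in question.

(3) Argue as in (2), using bi-infinite directed walks through the $z_j$, chosen
inside $Y$ where possible.

(4) Let $t$ be an $n$-ary witness of $Y\abs X$, and let classes $A,B\in Y$ be
joined in $X$ along a path $p$ of algebraic length~$0$. Start with a tuple in
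$A^n$. In round $j=1,\dots,n$, move its $j$-th entry along $p$ from $A$ to $B$.
Meanwhile, move the other entries along $p$ inside $Y$, back to their own
classes; this is possible by (F1). Applying $t$ gives a walk inside $Y$ along
$np$ from $A$ to $B$.
\end{proof}

\subsection{Good sets and adjacent orbits}

\begin{definition}
A \emph{good set} is a smooth linked subalgebra $X$ such that $\sigma X=X$
whenever $\sigma\in\Gamma$ and $\sigma X$ meets $X$. We write $\Gamma_X$ for the
setwise stabiliser of $X$ in $\Gamma$. We write $\sH_X$ for the digraph on the
colours of $X$ whose edges are the images of the edges of $X$.
\end{definition}

For example, $J$ is good, and $\sH_J$ is a component of $\sG/\Omega$. For any
good $X$, the digraph $\sH_X$ is finite, smooth, and loopless. The group
$\Gamma_X$ is transitive on the classes of $X$ of each colour. Therefore, a lift
of a walk of $\sH_X$ that starts or ends in $X$ stays in $X$.

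\begin{lemma}\label{lem:transport}
Let $X$ be good, and let $\pi$ avoid $\rho$ in $\sH_X$. Apply $t\in\cC$ to walks
of $\sG$ inside $X$, each of which lifts $\pi$ or $\rho$. If the resulting walk
starts in the first colour of $\pi$, then it lifts $\pi$.
\end{lemma}

\begin{proof}
The resulting walk lies in $X$, and at each position it has the colour of $\pi$
or that of $\rho$. By avoidance, it cannot step from the former to the latter.
\end{proof}

\begin{proposition}\label{prop:adjacent}
Let $A,B\in J$ have colours $O,P$ with $O\to P$, and let $t\in\cC$. Then the
colour of $t(z)$ is constant on every product $D_1\times\dots\times D_n$ with
$D_1,\dots,D_n\in\{A,B\}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:extend} gives closed walks $\pi_1$ at $O$ and $\rho_1$ at $P$ in
$\sH_J$ such that $\pi_1$ avoids $\rho_1$ and extends $\nu_O$. Now apply that
lemma with all edges reversed, and traverse the resulting walks backwards. This
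gives closed walks $\pi_2$ at $O$ and $\rho_2$ at $P$ such that $\pi_2$ avoids
$\rho_2$, and $\rho_2$ extends $\nu_P$. By~\eqref{eq:repeat}, there is $m\geq1$
such that all lifts to $J$ of $\pi:=m(\pi_1+\pi_2)$ and $\rho:=m(\rho_1+\rho_2)$
are closed. Note that $\pi$ avoids $\rho$.

Any $a,a'\in A$ are joined by a lift of $\pi$. Indeed, the part of $\pi$ after
the initial null walk $\pi_1$ has a lift from some $a''\in A$ to $a'$, and
$\pi_1$ has a lift from $a$ to $a''$. Likewise, any two elements of $B$ are
joined by a lift of $\rho$, because $\rho$ ends with $\rho_2$. By
Lemma~\ref{lem:transport}, if $t$ takes the colour $O$ somewhere on the product,
then it does so everywhere on it. Otherwise it takes the colour $P$ everywhere.
\end{proof}

\section{The Main Proof}\label{sec:proof}

Suppose, for a contradiction, that $\sA$ does not pp-construct EVERYTHING. Fix a
good set $X$ that is minimal under inclusion. Unless stated otherwise, walks of
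classes are taken inside $X$. Our aim is to find a smaller good set.

\subsection{No absorption}\label{sec:noabs}

\begin{proposition}\label{prop:free}
$X$ is absorption-free.
\end{proposition}

\begin{proof}
Let $Y$ be minimal among the smooth subalgebras that absorb $X$. By
Lemma~\ref{lem:abs}(4), $Y$ is linked.

Suppose that $Z\abs Y$ and $Z\neq Y$. Taking walks inside $Y$, we have $Z+p=Y$
for some $p$ by (F2). Let $q$ be the longest prefix of $p$ with $Z':=Z+q\neq Y$.
Then $Z'\abs Y$. Moreover, either every class of $Y$ has an in-neighbour in $Z'$,
or every class of $Y$ has an out-neighbour in $Z'$. So $Z'$ contains a cycle. By
Lemma~\ref{lem:abs}, its smooth part absorbs $Y$ and hence $X$, against the
minimality of $Y$. Thus $Y$ is absorption-free.

If $\sigma\in\Gamma$ and $\sigma Y$ meets $Y$, then $\sigma X=X$, and conjugating
the witness shows that $\sigma Y\abs X$. Hence $Y\cap\sigma Y\abs Y$, so
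$Y\subseteq\sigma Y$, and $Y=\sigma Y$ by finiteness. Therefore $Y$ is good, and
$Y=X$.
\end{proof}

\subsection{Outvoting}

\begin{definition}
Let $A,B\in X$. We say that $A$ \emph{outvotes} $B$, and write $A\succ B$, if
there is $t\in\cC$, say of arity $n$, with the following property: for every
$i\leq n$ there are $D_1,\dots,D_n\in\{A,B\}$ with $D_i=B$ and
$t(D_1\times\dots\times D_n)\subseteq A$.
\end{definition}

Conjugating $t$ shows that $\succ$ is $\Gamma_X$-invariant. It also travels along
avoiding walks.

\begin{lemma}\label{lem:spread}
Let $\pi$ avoid $\rho$ in $\sH_X$. Let a lift of $\pi$ lead from $A\in X$ to
$A'$, and a lift of $\rho$ from $B\in X$ to $B'$. If $A\succ B$, then
$A'\succ B'$.
\end{lemma}

\begin{proof}
Let $t$ map a product of copies of $A$ and $B$ into $A$. Every tuple $z'$ in the
corresponding product of copies of $A'$ and $B'$ is the end of lifts of $\pi$ and
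$\rho$ that start at a tuple $z$ in the first product. By
Lemma~\ref{lem:transport}, a lift of $\pi$ leads from $t(z)\in A$ to $t(z')$. So
$t(z')\in A'$.
\end{proof}

The next lemma is the only place where we use the assumption that $\sA$ does not
pp-construct EVERYTHING.

\begin{lemma}\label{lem:pair}
There are $A,B\in X$ whose colours are adjacent in $\sH_X$ such that $A\succ B$.
\end{lemma}

\begin{proof}
Since $X$ is linked, and by (F1), the two ends of an edge of $X$ can walk along
one path to a common class. So $\sH_X$ has walks $(O_0,\dots,O_m)$ and
$(P_0,\dots,P_m)$ along the same path with $O_0\to P_0$ and $O_m=P_m$. Choose
them with $m$ minimal; then $m\geq1$. Lift both to walks that end in the same
class $E\in X$, and let $A$ and $B$ be the classes in which the lifts start.

Let $t\in\cC$ and $z\in(A\cup B)^n$. Join each $z_j$ to $E$ by a lift of the
appropriate walk, and apply $t$. We get a walk inside $X$ from $t(z)$ to $E$
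whose $i$-th colour is $O_i$ or $P_i$. A step from $O_i$ to $P_{i+1}$, or from
$P_i$ to $O_{i+1}$, with $i+1<m$ would contradict the minimality of $m$. So this
walk lifts one of our two walks, and $t(z)\in A\cup B$ by uniqueness of lifts. By
Proposition~\ref{prop:adjacent}, $t$ therefore induces an operation $\bar t$ on
the two-element set $\{A,B\}$.

Suppose that neither $A\succ B$ nor $B\succ A$. Then every $t\in\cC$ has
coordinates $i$ and $j$ such that $D_i=B$ implies $\bar t(D_1,\dots,D_n)=B$, and
$D_j=A$ implies $\bar t(D_1,\dots,D_n)=A$. This forces $i=j$, so $\bar t$ is a
projection. Fix $a\in A$ and $b\in B$. By Lemma~\ref{lem:alpha}(4), every
$t\in\Pol(\sA)$ now has a unique coordinate $i$ such that $t(z)$ has the colour
of $z_i$ for all $z\in\{a,b\}^n$. Send $t$ to the $i$-th projection of an
arbitrary finite structure. This map satisfies the hypotheses of
Theorem~\ref{thm:BOP} with $F=\{a,b\}$. So $\sA$ pp-constructs EVERYTHING, a
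contradiction.
\end{proof}

\begin{proposition}\label{prop:strong}
The digraph $(X;\succ)$ is strongly connected.
\end{proposition}

\begin{proof}
Take $A\succ B$ from Lemma~\ref{lem:pair}. Reversing all edges of $\sG$ affects
neither $\succ$ nor the choice of $X$. So we may assume that $\sH_X$ has an edge
from the colour of $A$ to the colour of $B$. Then some $\tau\in\Gamma_X$ maps an
out-neighbour of $A$ in $X$ to $B$. We proceed in three steps.

\emph{Step 1: $V\succ\tau W$ for every edge $V\to W$ of $X$.} Let $U\to V\to W$
in $X$. By~\eqref{eq:back}, the image of $V\leftarrow U$ in $\sH_X$ avoids that
of $\tau W\leftarrow\tau V$. By Lemma~\ref{lem:extend}, these two steps in
$\sH_X$ can be continued to closed walks of which the first avoids the second.
By~\eqref{eq:repeat}, we may assume that their lifts at $V$ and $\tau W$ are
closed. Apply Lemma~\ref{lem:spread} once to the first step and once to the
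remaining steps. This shows that $V\succ\tau W$ if and only if $U\succ\tau V$.
The claim holds for one edge by the choice of $\tau$. Since $X$ is smooth and
connected, it holds for all edges.

\emph{Step 2: the arcs from Step 1 connect $X$, if directions are ignored.} Join
any two classes by a walk $(V_0,\dots,V_m)$ of algebraic length~$0$, and let
$h_i$ be the algebraic length of its first $i$ steps. Consecutive members of the
sequence $(\tau^{h_i}V_i)_i$ are joined by such an arc, and the sequence leads
from $V_0$ to $V_m$.

\emph{Step 3: each arc from Step 1 lies on a $\succ$-cycle.} For colours, write
$O\succ P$ if some classes in $X$ of these colours are so related. By
$\Gamma_X$-invariance, a directed $\succ$-walk of colours lifts to a directed
$\succ$-walk in $X$ from any class of its first colour. By Step~1, $O\to P$ in
$\sH_X$ implies $O\succ P$.

Let $V\to W$ be an edge of $X$ with image $u\to v$ in $\sH_X$, and apply
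Lemma~\ref{lem:overtake} to $u\to v$. By item (2) of that lemma, $x_i\succ y_i$
for $i\ll0$. By item (1) and Lemma~\ref{lem:spread}, this holds for all $i$. By
item (3), there is thus a directed $\succ$-walk from $v$ via some $x_i$ and $y_i$
to $u$. Its lift at $\tau W$ ends in $\sigma V$ for some $\sigma\in\Gamma_X$. So
a directed $\succ$-walk beginning with $V\succ\tau W$ leads from $V$ to
$\sigma V$. Its translates by $\sigma,\sigma^2,\dots$ lead back to $V$, as $X$ is
finite.

Steps 2 and 3 together prove the proposition.
\end{proof}

\subsection{Full paths}
Call a path $p$ \emph{full} if $V+p=X$ for all $V\in X$.

\begin{proposition}\label{prop:full}
If $p-p$ is full, then so is $p$.
\end{proposition}

\begin{proof}
We first show the following.
\begin{itemize}
\item[($*$)] Let $Y\subseteq X$ be an absorption-free subalgebra that meets $V+q$
for every $V\in X$. If $Y\subseteq V+q$ for some $V\in X$, then this holds for
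all $V\in X$.
\end{itemize}
By Proposition~\ref{prop:strong}, it suffices to deduce $Y\subseteq A+q$ from
$Y\subseteq B+q$ and $A\succ B$. Let $t$ witness $A\succ B$, and let $z\in Y^n$
have all entries, except possibly the $i$-th, in $A+q$. Choose
$D_1,\dots,D_n\in\{A,B\}$ with $D_i=B$ whose product $t$ maps into $A$. Then
$z_j\in D_j+q$ for every $j$. Applying $t$ to the witnessing walks gives
$t(z)\in A+q$. Hence $Y\cap(A+q)\abs Y$, which proves ($*$).

Now fix $V_0\in X$. As $(V_0+p)-p=X$, there is a minimal subalgebra
$Y\subseteq V_0+p$ with $Y-p=X$. It is absorption-free: if $Z\abs Y$, then
$Z-p\abs X$, so $Z-p=X$ by Proposition~\ref{prop:free}, and $Z=Y$. The equation
$Y-p=X$ says that $Y$ meets every $V+p$. By ($*$), $Y\subseteq V+p$ for all $V$.
In other words, $W-p=X$ for any $W\in Y$. Applying ($*$) again, to $X$ and $-p$,
we get $W-p=X$ for all $W\in X$. So $p$ is full.
\end{proof}

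\subsection{The last reduction}\label{sec:last}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p_k$ be the path of $k$ letters $\to$, and let $f_k:=p_k-p_k$. Let
$\theta_k$ be the equivalence relation on $X$ generated by the pairs joined along
$f_k$. Then $\theta_0$ is equality. By smoothness,
$\theta_k\subseteq\theta_{k+1}$, and in-neighbours of $\theta_k$-related classes
are $\theta_{k+1}$-related. For $\theta:=\bigcup_k\theta_k$, every vertex of the
finite smooth digraph $X/\theta$ thus has exactly one in-neighbour. So $X/\theta$
is a disjoint union of directed cycles. Being linked, it has just one vertex.

Let $k$ be minimal with $\theta_k=X^2$. As $X$ is smooth and loopless, $k\geq1$.
For large $m$, the path $2^mf_k$ is full. Since $-f_k=f_k$, repeated use of
Proposition~\ref{prop:full} shows that $f_k$ is full, and then that $p_k$ is
full.

Let $K\subsetneq X$ be an equivalence class of $\theta_{k-1}$. It has the form
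$V+mf_{k-1}$, so it is a subalgebra. Every $V\in K$ has an out-neighbour in $K$:
choose $W\in V+p_{k-1}$, and take the second vertex of a directed walk of length
$k$ from $V$ to $W$. Hence the smooth part $K'$ of $K$ is non-empty, and it is a
subalgebra.

Take a directed walk $V_0\to\dots\to V_{k-1}$ in $K'$, and a directed walk
$V_0=W_0\to\dots\to W_k=V_{k-1}$ in $X$. For $i<k$, both $V_i$ and $W_{i+1}$
reach $V_{k-1}$ in $k-1-i$ steps, so $W_{i+1}\in K$. The second walk thus lies in
$K$, and even in $K'$ because its ends do. Together, the two walks form a closed
walk of algebraic length~$1$ in $K'$.

Let $X'$ be the connected component of $K'$ that contains this walk. It is smooth
and linked. By (F2), it equals $V_0+q$ for some path $q$, with walks taken in
$K'$, so it is a subalgebra. If $\sigma\in\Gamma$ and $\sigma X'$ meets $X'$,
then $\sigma$ stabilises $X$, and therefore in turn $K$, $K'$, and $X'$. So
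$X'\subsetneq X$ is good, which contradicts the minimality of $X$. We conclude
that $\sA$ pp-constructs EVERYTHING.
\end{proof}

\end{document}
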